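\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open question}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}

\title{Analyticity of one-dimensional diffusion semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the scale function and the speed measure for the semigroup of a one-dimensional diffusion or birth-death chain to be analytic on $L^1$ and in the supremum norm. We also show that analyticity is equivalent to pointwise bounds for the Green function and the heat kernel, and that the angle of analyticity can be arbitrarily small.
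\end{abstract}

\tableofcontents

\section{Introduction}

Analytic semigroups underlie much of the regularity theory of linear and nonlinear parabolic equations, see \cite{EN,Lu}. A symmetric Markov semigroup is always analytic on $L^p$ for $1<p<\infty$. At the endpoints the situation is different. If $p_t$ denotes the heat kernel with respect to the symmetrizing measure $m$, analyticity on $L^1(m)$ and analyticity in the supremum norm both amount to the estimate
\begin{equation}\label{A}
\sup_{0<t\le 1}\ \sup_x\ t\int |\partial_t p_t(x,y)|\,dm(y)<\infty ,
\end{equation}
and bounded analyticity amounts to the same estimate over all $t>0$. Gaussian upper bounds imply \eqref{A}, see \cite{Ou}, but it fails for the Ornstein--Uhlenbeck semigroup, see \cite{Da}. Further examples in divergence form were recently given in \cite{Four}.

On an interval $I$, the operator $u\mapsto\sigma u''+Fu'$ with $\sigma>0$ can be written as
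\[
L=\frac{d}{dm}\frac{d}{ds},\qquad ds=e^{-\Theta}dx,\quad dm=\frac{e^{\Theta}}{\sigma}\,dx,\quad \Theta'=\frac F\sigma .
\]
The generation of semigroups by such operators was settled in terms of the scale function $s$ and the speed measure $m$ by Feller \cite{Fe}, see also \cite{CT}. The problem of deciding which of these semigroups are analytic has been studied since the 1990s, one class of coefficients at a time. Sufficient conditions for degenerate operators on $C[0,1]$ were obtained in \cite{AM,CM,CMP,FR,Me}, see also \cite[Section VI.4]{EN}, and power-like coefficients in weighted $L^1$ spaces are treated in \cite{GLW}. In the other direction, Metafune and Priola \cite{MP} gave conditions on an unbounded drift that exclude analyticity, for instance for $u''-x^3u'$. To our knowledge no necessary and sufficient condition was available, even for $u''+Fu'$.

In the present paper we solve this problem for arbitrary $s$ and $m$. For $a<b$ in $I$, put
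\begin{align*}
\cI_+(a,b)&=\int_{[a,b]}(s(b)-s(y))\,dm(y), & \cW_+(a,b)&=\sup_{a\le x\le b}(s(b)-s(x))\,m([a,x]),\\
\cI_-(a,b)&=\int_{[a,b]}(s(y)-s(a))\,dm(y), & \cW_-(a,b)&=\sup_{a\le x\le b}(s(x)-s(a))\,m([x,b]).
\end{align*}
These are the $L^1$ norm and the weak $L^1$ norm, on $[a,b]$, of the distance to an endpoint in the natural scale. For $T\in\{1,\infty\}$ we say that $(\mathrm H_T)$ holds with constant $H\ge1$ if, for both signs,
\begin{equation}\tag{$\mathrm H_T$}
\min\{T,\cI_\pm(a,b)\}\le H\,\cW_\pm(a,b)\qquad\text{for all }a<b\text{ in }I .
\end{equation}
Our main result is the following, see Proposition \ref{heat} and Theorem \ref{necessity}.

\begin{theorem}\label{main}
The semigroup generated by $L$ is analytic on $L^1(m)$, or equivalently in the supremum norm, if and only if $(\mathrm H_1)$ holds. It is bounded analytic if and only if $(\mathrm H_\infty)$ holds.
\end{theorem}

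No regularity or doubling is assumed, and $m$ may be singular or purely atomic. The proof also shows that the integrated estimate \eqref{A} improves to a pointwise one. Let $g_\lambda$ be the kernel of $(\lambda-L)^{-1}$. We obtain the following, see Theorem \ref{green} and Proposition \ref{heat}.

\begin{theorem}\label{pointwise}
Assume $(\mathrm H_T)$ with constant $H$ and let $\varepsilon=1/(72H)$. Then for all $x,y$ in the support of $m$,
\begin{align}
|g_\lambda(x,y)|&\le 3\,g_{\varepsilon|\lambda|}(x,y), && \operatorname{Re}\lambda\ge-\varepsilon|\lambda|,\quad |\lambda|>4H/T, \label{G}\\
p_t(x,y)+t|\partial_tp_t(x,y)|&\le \frac{C(H)}{t}\,g_{\varepsilon/t}(x,y), && 0<t<T/(4H).\label{P}
\end{align}
Conversely, each of these estimates implies $(\mathrm H_T)$ with some constant.
\end{theorem}

Both directions rest on a factorization of $g_\lambda(x,y)$ in which the dependence on $\lambda$ is carried, up to two harmless factors, by the Dirichlet eigenvalues of the interval $(x,y)$. The formula is classical in nature and is related to the representation of passage times as sums of exponential variables, see \cite{Ke}. The resulting concentration of passage times is the mechanism behind cutoff for birth-death chains \cite{DS,DLP}. Our point is that it is the only obstruction to analyticity, and that it can be read off from $s$ and $m$.

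As applications, we show that analyticity is stable under bounded perturbations of $ds$ and $dm$, and we classify operators with power coefficients and operators with a drift of constant sign. The criterion also reveals two phenomena, see Corollary \ref{fast} and Theorem \ref{angle}.

\begin{theorem}
\begin{enumerate}
\item There is a smooth function $F$ on $\R$ with $F(x)\ge 2^{|x|-1}$ such that the semigroup of $u''+Fu'$ is bounded analytic in the supremum norm.
\item There are birth-death chains whose semigroups are analytic on $L^1$ with arbitrarily small angle. The lower bound $c/H$ for the angle given by \eqref{G} has the optimal order.
\end{enumerate}
\end{theorem}

We do not compute the angle of an individual semigroup, which leaves the following question.

\begin{question}
Can the exact angle of analyticity be expressed in terms of $s$ and $m$?
\end{question}

\paragraph{Notations:} The letters $c,C$ stand for positive constants whose values may change between occurrences, and $f\simeq g$ means $cg\le f\le Cg$. We use the conventions $1/\infty=0$ and $\infty/H=\infty$.

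\section{Preliminaries}

\subsection{Green function, heat kernel}

Let $I\subset\R$ be an interval and $s$ a continuous, strictly increasing function on $I$. Let $m$ be a Radon measure on $I$ whose support $E$ has convex hull $I$. The operator $L$ is the generator on $L^2(E,m)$ of the closure of the form $\int_I (du/ds)^2ds$, defined on compactly supported functions that are affine in $s$ on the components of $I\setminus E$. Thus an endpoint that belongs to $I$ is reflecting, and at the other endpoints we take the minimal semigroup. We write $P_t=e^{tL}$. After a change of variable we may assume $s(x)=x$, and we do so until the end of Section \ref{sec:nec}.

We use the following classical facts, see \cite[Chapter 4]{IM}, \cite[Chapter 5]{DM} and \cite{KK}. For $\lambda>0$,
\begin{equation}\label{psiphi}
g_\lambda(x,y)=\frac{\psi_\lambda(x)\phi_\lambda(y)}{\psi_\lambda'\phi_\lambda-\psi_\lambda\phi_\lambda'},\qquad x\le y,
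\end{equation}
where $\psi_\lambda$ and $\phi_\lambda$ are the positive nondecreasing and nonincreasing solutions of $Lu=\lambda u$ that satisfy the left and the right boundary condition respectively. The denominator is constant. For $x,y\in E$ there are measures $\varsigma_{x,y}$ on $[0,\infty)$ with $\varsigma_{x,x}\ge0$ and $\int(1+\xi)^{-1}|\varsigma_{x,y}|(d\xi)<\infty$ such that
\begin{equation}\label{spectral}
p_t(x,y)=\int e^{-t\xi}\varsigma_{x,y}(d\xi),\qquad g_\lambda(x,y)=\int\frac{\varsigma_{x,y}(d\xi)}{\lambda+\xi},\qquad\lambda\in\mathbb C\setminus(-\infty,0].
\end{equation}
The kernels $p_t$ and $\partial_tp_t$ are continuous and symmetric. Moreover $\int p_t\,dm\le1$, and hence $\lambda\int g_\lambda\,dm\le 1$ for $\lambda>0$. The same facts hold on a subinterval $J$ with a Dirichlet condition at the new endpoints, and the heat kernel of $J$ is at most $p_t$.

The norms of $LP_t$ on $L^1(m)$ and on bounded continuous functions are both equal to $\sup_{x\in E}\int|\partial_tp_t(x,y)|\,dm(y)$. We set
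\[
A_T=\sup_{0<t\le T}t\,\|LP_t\|_{L^1\to L^1}.
\]
The semigroup is analytic if and only if $A_1<\infty$, and bounded analytic if and only if $A_\infty<\infty$, see \cite[Section II.4]{EN} and \cite[Section 2.1]{Lu}.

\subsection{Dirichlet eigenvalues}

For $a<b$ in $I$, let $\mu_1(a,b)<\mu_2(a,b)<\cdots$ be the Dirichlet eigenvalues of $-L$ on $J=(a,b)$. The list may be finite or empty, and missing eigenvalues are set equal to $\infty$. The $j$-th eigenfunction has exactly $j-1$ zeros in $J$. The Green function of $J$ at $\lambda=0$ is $g^J_0(x,y)=(x-a)(b-y)/(b-a)$ for $x\le y$, and
\[
\Tr(a,b):=\sum_j\frac1{\mu_j(a,b)}=\int_J\frac{(y-a)(b-y)}{b-a}\,dm(y).
\]
We will also need Hardy's inequality \cite{Mu}: if $u(b)=0$, then
\begin{equation}\label{hardy}
\int_{[a,b]}u^2dm\le4\,\cW_+(a,b)\int_a^b(u')^2dx .
\end{equation}

We say that $(\mathrm K_T)$ holds with constant $K$ if
\begin{equation}\tag{$\mathrm K_T$}
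\min\{T,\Tr(a,b)\}\le\frac{K}{\mu_1(a,b)}\qquad\text{for all }a<b\text{ in }I.
\end{equation}

\begin{lemma}\label{HK}
$(\mathrm H_T)$ implies $(\mathrm K_T)$ with $K=4H$, and $(\mathrm K_T)$ implies $(\mathrm H_T)$ with $H=8K+2$.
\end{lemma}

\begin{proof}
Let $c=(a+b)/2$. We have $\Tr(a,b)\le\cI_-(a,c)+\cI_+(c,b)$. For $c\le x<b$, consider the function that equals $1$ on $[c,x]$, vanishes at $a$ and $b$, and is affine in between. Its energy is at most $2/(b-x)$, so that $(b-x)\,m([c,x])\le2/\mu_1(a,b)$. Hence $\cW_+(c,b)\le2/\mu_1(a,b)$, and by symmetry the same bound holds for $\cW_-(a,c)$. This proves the first claim.

For the converse, note that $b-y\le 2g_0^J(y,y)$ when $y\ge c$. Therefore
\[
\cI_+(a,b)\le(b-a)\,m([a,c])+2\Tr(a,b)\le2\,\cW_+(a,b)+2\Tr(a,b).
\]
By \eqref{hardy} we have $1/\mu_1(a,b)\le4\,\cW_+(a,b)$, which gives the claim for the plus sign. The other sign is symmetric.
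\end{proof}

\subsection{Factorization of the Green function}

Let $g^x_\lambda$ denote the Green function of $I\cap(x,\infty)$ with a Dirichlet condition at $x$.

\begin{lemma}\label{factor}
For $x<y$ in $E$ and $\lambda\in\mathbb C\setminus(-\infty,0]$,
\[
g_\lambda(x,y)=\frac{g_\lambda(x,x)\,g^x_\lambda(y,y)}{y-x}\prod_j\Big(1+\frac{\lambda}{\mu_j(x,y)}\Big)^{-1}.
\]
The same formula holds for the Dirichlet problem on a subinterval containing $x$ and $y$.
\end{lemma}

\begin{proof}
By analytic continuation we may assume $\lambda>0$. Let $w_\lambda$ solve $Lw=\lambda w$ with $w_\lambda(x)=0$ and $w_\lambda'(x+)=1$. The Wronskian of $w_\lambda$ and $\phi_\lambda$ is $\phi_\lambda(x)$, so $g^x_\lambda(y,y)=w_\lambda(y)\phi_\lambda(y)/\phi_\lambda(x)$. Together with \eqref{psiphi} this gives
\[
g_\lambda(x,y)=\frac{g_\lambda(x,x)\,g_\lambda^x(y,y)}{w_\lambda(y)} .
\]
The function $\lambda\mapsto w_\lambda(y)$ is entire of order at most $1/2$. Its zeros are the $-\mu_j(x,y)$, they are simple, and $w_0(y)=y-x$, see \cite{DM,KK}. We conclude by Hadamard's theorem.
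\end{proof}

\section{Green function and heat kernel bounds}

Throughout this section we assume $(\mathrm H_T)$ with constant $H$, and $\varepsilon=1/(72H)$.

\subsection{Green function bounds in a sector}

We first show that the large eigenvalues of an interval are controlled by the number of small ones.

\begin{lemma}\label{tail}
Let $x<y$ and $r>4H/T$. Write $\mu_j=\mu_j(x,y)$ and $n=\#\{j:\mu_j<r\}$. Then
\[
\sum_{j>n}\frac r{\mu_j}\le4H(n+1).
\]
\end{lemma}

\begin{proof}
We may assume $\mu_{n+1}<\infty$. The $n$ zeros of the corresponding eigenfunction cut $(x,y)$ into $n+1$ intervals $J_i$, and the first eigenvalue of each of them is $\mu_{n+1}\ge r$. By Lemma \ref{HK},
\[
\min\{T,\Tr(J_i)\}\le 4H/r<T,
\]
so $\Tr(J_i)\le4H/r$. Let $\mu_1'\le\mu_2'\le\cdots$ be the eigenvalues of all the $J_i$ taken together. They are obtained by restricting the form to a subspace of codimension $n$, so the min-max principle gives $\mu_j'\le\mu_{j+n}$. Thus $\sum_{j>n}1/\mu_j\le\sum_i\Tr(J_i)\le4H(n+1)/r$.
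\end{proof}

\begin{theorem}\label{green}
The estimate \eqref{G} holds. In particular, the semigroup is analytic on $L^1(m)$ with angle at least $\arcsin\varepsilon$.
\end{theorem}

\begin{proof}
Let $\lambda=re^{i\theta}$ with $|\theta|<\pi$, $\cos\theta\ge-\varepsilon$ and $r>4H/T$. For $\xi\ge0$ we have $|\lambda+\xi|\ge\cos(\theta/2)(r+\xi)$, and $\cos^2(\theta/2)\ge(1-\varepsilon)/2$. Hence \eqref{spectral} gives
\[
|g_\lambda(x,x)|\le\Big(\frac2{1-\varepsilon}\Big)^{1/2}g_{\varepsilon r}(x,x),
\]
and the same bound holds for $g^x_\lambda(y,y)$. This settles the case $x=y$.

For $x<y$, put $\tau_j=r/\mu_j(x,y)$. Applying Lemma \ref{factor} at $\lambda$ and at $\varepsilon r$, we get
\begin{equation}\label{ratio}
\frac{|g_\lambda(x,y)|}{g_{\varepsilon r}(x,y)}\le\frac2{1-\varepsilon}\prod_j\frac{1+\varepsilon\tau_j}{|1+\tau_je^{i\theta}|}.
\end{equation}
If $\tau>1$, then
\[
|1+\tau e^{i\theta}|^2\ge(1-\varepsilon)(1+\tau^2),\qquad (1+\varepsilon\tau)^2\le\tfrac12(1+\varepsilon)^2(1+\tau^2).
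\]
Since $\varepsilon\le1/72$, the corresponding factor in \eqref{ratio} is at most $e^{-1/6}$. If $\tau\le1$, then $|1+\tau e^{i\theta}|\ge1-\varepsilon\tau$, and the factor is at most $e^{3\varepsilon\tau}$. There are exactly $n$ factors of the first kind, with $n$ as in Lemma \ref{tail}. The product is therefore at most
\[
\exp\Big(-\frac n6+12\,\varepsilon H(n+1)\Big)=e^{1/6},
\]
and \eqref{G} follows because $2e^{1/6}<3(1-\varepsilon)$.

Integrating \eqref{G} shows that the operator with kernel $g_\lambda$ has norm at most $3/(\varepsilon|\lambda|)$ on $L^1(m)$. It continues the resolvent analytically to the region in \eqref{G}, and so it is the resolvent there. This gives the statement on the angle.
\end{proof}

\subsection{Heat kernel bounds}

\begin{proposition}\label{heat}
The estimate \eqref{P} holds, and $A_T<\infty$.
\end{proposition}

\begin{proof}
Let $t<T/(4H)$. Let $\Gamma$ be the boundary of the region $\{\operatorname{Re}\lambda>-\varepsilon|\lambda|,\ |\lambda|>1/t\}$, oriented upwards. By \eqref{spectral}, Cauchy's formula and Fubini's theorem,
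\[
\partial_t^kp_t(x,y)=\frac1{2\pi i}\int_\Gamma\lambda^ke^{\lambda t}g_\lambda(x,y)\,d\lambda,\qquad k=0,1.
\]
On $\Gamma$ we have $|g_\lambda|\le3g_{\varepsilon|\lambda|}\le3g_{\varepsilon/t}$, and $\int_\Gamma|\lambda^ke^{\lambda t}|\,|d\lambda|\le C(\varepsilon t)^{-k-1}$. This proves \eqref{P}.

Integrating in $y$ gives $t\|LP_t\|_{L^1\to L^1}\le C(H)$ for $t<T/(4H)$. When $T=1$, the remaining times are covered because $\|LP_t\|_{L^1\to L^1}$ is nonincreasing in $t$.
\end{proof}

Since \eqref{P} is a pointwise bound, analyticity passes to weighted spaces.

\begin{corollary}
Let $1\le q<\infty$ and let $w$ be a positive measurable function. If $\|P_t\|\le Me^{\omega t}$ on $L^q(w\,dm)$, then $t\|LP_t\|$ is bounded on $L^q(w\,dm)$ for $0<t\le1$.
\end{corollary}

\begin{proof}
For small $t$, \eqref{P} gives $t|LP_tf|\le Ct^{-1}\int_0^\infty e^{-\varepsilon u/t}P_u|f|\,du$, and we apply Minkowski's inequality. The other times follow from the semigroup property.
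\end{proof}

We also get a gradient estimate. The passage from a time derivative bound to a gradient bound through the resolvent is the argument used by Baudoin and Chen \cite{BC} on the Vicsek set.

\begin{corollary}
Suppose $E=I$. For $t<T/(4H)$, $x\in I$ and almost every $y$,
\[
|\partial_yp_t(x,y)|\le\frac{C(H)}{t\,g_{1/t}(y,y)}\,g_{\varepsilon/t}(x,y).
\]
\end{corollary}

\begin{proof}
By \eqref{psiphi}, $1/g_\lambda(y,y)$ is the sum of the nonnegative terms $\psi_\lambda'/\psi_\lambda$ and $-\phi_\lambda'/\phi_\lambda$ at $y$. Hence $|\partial_yg_\lambda(y,z)|\le g_\lambda(y,z)/g_\lambda(y,y)$. We differentiate the identity
\[
p_t(x,y)=\int g_{1/t}(y,z)\,(t^{-1}-\partial_t)p_t(x,z)\,dm(z)
\]
in $y$ and use \eqref{P}. The result follows from the resolvent identity, which gives
\[
\int g_{1/t}(y,z)\,g_{\varepsilon/t}(z,x)\,dm(z)\le \frac{t}{1-\varepsilon}\,g_{\varepsilon/t}(x,y).\qedhere
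\]
\end{proof}

\section{Necessity of the criterion}\label{sec:nec}

The goal of this section is to prove the following result.

\begin{theorem}\label{necessity}
If $A_T<\infty$, then $(\mathrm H_T)$ holds with $H=C(1+A_T)^2$, where $C$ is universal.
\end{theorem}

The idea is that on an interval where $(\mathrm K_T)$ fails badly, the position of the process nearly determines the elapsed time. The heat kernel must then vary quickly in $t$.

Fix $J=(a,b)$ with $a,b\in I$ and $m(J)>0$. Let $q_t$ and $g_\lambda^J$ be its Dirichlet heat kernel and Green function, and set
\[
\mu=\mu_1(a,b),\qquad t_0=\tfrac1{10}\min\{T,\Tr(a,b)\}.
\]

\begin{lemma}\label{survive}
There is $x\in E\cap J$ such that $\int q_t(x,y)\,dm(y)\ge1/2$ for all $t\le2t_0$.
\end{lemma}

\begin{proof}
The function $v(x)=\int g^J_0(x,y)\,dm(y)$ vanishes at $a$ and $b$ and is affine on the components of $J\setminus E$. So it attains its maximum on $E\cap J$. At the midpoint $c$ we have $g_0^J(c,y)\ge\frac12g_0^J(y,y)$, and therefore $\max v\ge\frac12\Tr(a,b)\ge5t_0$.

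Let $S(t)=\sup_{x\in E\cap J}\int q_t(x,y)\,dm(y)$. This function is nonincreasing, submultiplicative and at most $1$. If $S(2t_0)\le1/2$, then $\max v\le\int_0^\infty S(t)\,dt\le4t_0$, a contradiction. Hence $\int q_{2t_0}(x,y)\,dm(y)>1/2$ for some $x$, and this integral is nonincreasing in time.
\end{proof}

\begin{lemma}\label{clock}
For every $x\in E\cap J$ there is a measurable function $M$ on $E\cap J$ such that
\[
\int_J\int_0^\infty(t-M(y))^2e^{-t/t_0}q_t(x,y)\,dt\,dm(y)\le\frac{2t_0^2}{\mu}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=1/t_0$. For $y\in E\cap J$, let $M(y)$ be the mean of the probability measure
\[
\nu_y(dt)=\frac{e^{-\kappa t}q_t(x,y)}{g^J_\kappa(x,y)}\,dt .
\]
The Laplace transform of $\nu_y$ is $\lambda\mapsto g^J_{\kappa+\lambda}(x,y)/g^J_\kappa(x,y)$. The Dirichlet spectrum of every subinterval of $J$ lies in $[\mu,\infty)$. By Lemma \ref{factor} and \eqref{spectral}, applied in $J$, this transform is thus a finite or countable product of functions of the form
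\[
\int\frac{\xi}{\xi+\lambda}\,\eta(d\xi),\qquad \eta\text{ a probability measure on }[\mu,\infty).
\]
Each factor is the Laplace transform of a mixture of exponential laws. Its mean is $\int\xi^{-1}d\eta$, and its variance is at most $2\int\xi^{-2}d\eta\le\frac2\mu\int\xi^{-1}d\eta$. Means and variances add under convolution, so the variance of $\nu_y$ is at most $2M(y)/\mu$. This says that
\[
\int_0^\infty(t-M(y))^2e^{-\kappa t}q_t(x,y)\,dt\le\frac2\mu\int_0^\infty te^{-\kappa t}q_t(x,y)\,dt .
\]
We integrate in $y$ and use $\int q_t\,dm\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
Write $A=A_T$. Take $x$ from Lemma \ref{survive} and $M$ from Lemma \ref{clock}. Since $2t_0\le T$,
\begin{align*}
\int\sup_{t_0\le t\le2t_0}p_t(x,y)\,dm(y)&\le\int\Big(p_{t_0}(x,y)+\int_{t_0}^{2t_0}|\partial_tp_t(x,y)|\,dt\Big)dm(y)\\
&\le1+A .
\end{align*}
Let $\delta>0$, and split the integral of $q_t(x,y)$ over $[t_0,2t_0]\times J$ according to the size of $|t-M(y)|$. Where $|t-M(y)|<\delta$ we use $q_t\le p_t$ and the last display. On the rest we use Lemma \ref{clock} and Chebyshev's inequality. This yields
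\[
\frac{t_0}2\le\int_{t_0}^{2t_0}\!\!\int_Jq_t(x,y)\,dm(y)\,dt\le2\delta(1+A)+\frac{2e^2t_0^2}{\mu\delta^2}.
\]
With $\delta=t_0/(8(1+A))$ we obtain $\mu t_0\le512e^2(1+A)^2$. Hence $(\mathrm K_T)$ holds with $K=C(1+A)^2$, the case $m(J)=0$ being trivial. Lemma \ref{HK} concludes the proof.
\end{proof}

This completes the proof of Theorem \ref{main}. The converse part of Theorem \ref{pointwise} follows as well, since the proof of Proposition \ref{heat} shows that \eqref{G} implies \eqref{P} and that \eqref{P} implies $A_T<\infty$.

\section{Applications to differential operators}

\subsection{Stability and boundary conditions}

\begin{corollary}\label{stable}
The following statements hold both for analyticity and for bounded analyticity.
\begin{enumerate}
\item The property is preserved when $ds$ and $dm$ are multiplied by measurable functions bounded above and away from zero.
\item If $m$ has full support and no atoms, the property is preserved when $ds$ and $dm$ are exchanged.
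\item If $c$ is an interior point of $I$, then $(\mathrm H_T)$ holds on $I$ if and only if it holds on $I\cap(-\infty,c]$ and on $I\cap[c,\infty)$.
\item At an endpoint near which $s$ and $m$ are finite, the property does not depend on whether the boundary condition is Dirichlet, reflecting or sticky.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the quantities $\cI_\pm$ and $\cW_\pm$ change by bounded factors. In (ii), by Fubini's theorem, the pairs $(\cI_+,\cW_+)$ and $(\cI_-,\cW_-)$ are exchanged.

For (iii), if $a<c<b$ then
\[
\cI_+(a,b)\le\cI_+(a,c)+\cI_+(c,b)+(s(b)-s(c))\,m([a,c]).
\]
Each of $\cW_+(a,c)$, $\cW_+(c,b)$ and the last term is at most $\cW_+(a,b)$. The other sign is symmetric.

For (iv), the inequalities extend to the endpoint by monotone convergence, and an atom placed there adds at most $\cW_\pm$ to $\cI_\pm$.
\end{proof}

\begin{remark}
Theorem \ref{main} also covers Ventcel's conditions. Let $L=\sigma\partial^2+F\partial$ have continuous coefficients on $(0,1)$ with $\sigma>0$, and suppose that with the conditions $Lu(0+)=Lu(1-)=0$ it generates a Feller semigroup on $C[0,1]$. Its restriction to $C_0(0,1)$ is the minimal semigroup. A complement of $C_0(0,1)$ is spanned by two smooth functions that are constant near the endpoints, and these belong to the domain of the generator. So the semigroup is analytic on $C[0,1]$ if and only if $(\mathrm H_1)$ holds on $(0,1)$.
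\end{remark}

\subsection{Drifts of constant sign}

\begin{proposition}\label{drift}
Let $Lu=u''+Fu'$ on $[0,R)$, $R\le\infty$, where $F$ is locally integrable and does not change sign. If $F$ is integrable, the semigroup is bounded analytic. Otherwise, cut $[0,R)$ into consecutive cells of lengths $\ell_1,\ell_2,\dots$, on each of which $|F|$ has integral $1$. Then $(\mathrm H_T)$ is equivalent to
\begin{equation}\label{cells}
\min\Big\{T,\sum_{i=j}^k\ell_i^2\Big\}\le C\max_{j\le i\le k}\ell_i^2\qquad\text{for all }j\le k.
\end{equation}
\end{proposition}

\begin{proof}
If $F$ is integrable, then $ds\simeq dm\simeq dx$, and for $ds=dm=dx$ we have $\cI_\pm=2\,\cW_\pm$. In the other case, Corollary \ref{stable} (i) and (ii) allow us to assume that $dm=e^idx$ and $ds=e^{-i}dx$ on the $i$-th cell.

Since $dm/ds$ is nondecreasing, taking for $x$ the midpoint of $[a,b]$ in the natural scale gives $\cI_-\le4\,\cW_-$. For the other sign, let $l_i$ be the length of the part of $[a,b]$ in the $i$-th cell. Then
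\[
\cI_+(a,b)=\frac12\sum_il_i^2+\sum_{i<k}l_il_ke^{i-k}\simeq\sum_il_i^2,\qquad \cW_+(a,b)\simeq\max_il_i^2 .
\]
In the second formula, the lower bound comes from the midpoints of the pieces, and the upper bound from summing two geometric series. At most two of the nonzero $l_i$ differ from $\ell_i$, and the result follows.
\end{proof}

If $R=\infty$ and $|F|$ is nondecreasing, the semigroup is analytic exactly when $F$ is bounded. Indeed, if $F$ is bounded then the $\ell_i$ are bounded below. If it is not, they decrease to $0$, and \eqref{cells} gives $\sum_{i\ge j}\ell_i^2\le C\ell_j^2$ for large $j$. This forces geometric decay and contradicts $\sum\ell_i=\infty$.

Next we classify the operators with power coefficients.

\begin{corollary}
Let $\alpha,\gamma,c\in\R$. The semigroup of $x^\alpha u''+c\,x^\gamma u'$ on $(0,1]$ is analytic if and only if $c=0$ or $\gamma\ge\min\{\alpha-1,\alpha/2\}$.
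\end{corollary}

\begin{proof}
In the variable $z=\int_x^1y^{-\alpha/2}dy$ the operator is $\partial_z^2+F\partial_z$, with
\[
F=\tfrac\alpha2x^{\alpha/2-1}-c\,x^{\gamma-\alpha/2},\qquad |F|\,|dz|=\big|\tfrac\alpha{2x}-c\,x^{\gamma-\alpha}\big|\,dx .
\]
The drift has constant sign near $x=0$, and by Corollary \ref{stable} only this region matters. Let $x_i$ be the endpoints of the cells.

Suppose first that $c=0$ or $\gamma\ge\alpha-1$. Either $F$ is integrable, or $x_{i+1}/x_i$ tends to a limit in $(0,1)$ and $\ell_i\simeq x_i^{1-\alpha/2}$. In the latter case the $\ell_i$ grow or decay geometrically, or are bounded below, so \eqref{cells} holds with $T=1$.

Suppose now that $c\ne0$ and $\gamma<\alpha-1$. Then $x_{i+1}/x_i\to1$ and $\ell_i\simeq x_i^{\alpha/2-\gamma}$. If $\gamma\ge\alpha/2$, the $\ell_i$ are bounded below and \eqref{cells} holds with $T=1$. Otherwise they tend to $0$ and are uniformly comparable on arbitrarily long runs, so \eqref{cells} fails.
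\end{proof}

Without monotonicity, fast growth of the drift does not prevent analyticity. To see this, let $v(i)$ be the $2$-adic valuation of $i$. A run of consecutive positive integers with largest valuation $v^*$ lies strictly between two consecutive multiples of $2^{v^*+1}$. It therefore contains at most $2^{v^*-k}$ integers of valuation $k$. Hence, for $Q>2$,
\begin{equation}\label{ruler}
\sum_{i\in\text{run}}Q^{v(i)}\le\frac{Q}{Q-2}\,\max_{i\in\text{run}}Q^{v(i)} .
\end{equation}

\begin{corollary}\label{fast}
There is a smooth function $F$ on $\R$ with $F(x)\ge2^{|x|-1}$ such that the semigroup of $u''+Fu'$ is bounded analytic.
\end{corollary}

\begin{proof}
For $n\ge1$ let $D=2^n-1$, and cut $[n-1,n]$ into consecutive cells of lengths $2^{v(i)-D-n}$, $1\le i<2^{D+1}$. These lengths add up to $(D+1)2^{-n}=1$, and the largest is $2^{-n}$. By \eqref{ruler} with $Q=4$, condition \eqref{cells} holds with $T=\infty$ inside each $[n-1,n]$. A general run consists of at most two incomplete blocks and of complete blocks whose maxima decay geometrically. So \eqref{cells} holds on $[0,\infty)$.

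The function $\cosh(x\log2)$ lies between $2^{|x|-1}$ and $2^{|x|}$, so its integral over each cell is at most $1$. Add a nonnegative smooth bump inside each cell to make this integral equal to $1$, and do the same symmetrically for $x<0$. We conclude by applying Proposition \ref{drift} to each half-line and then Corollary \ref{stable} (iii).
\end{proof}

\section{Birth-death chains and the angle of analyticity}

Consider the minimal chain on $\{0,1,\dots\}$ with birth rates $\beta_k>0$ and death rates $\delta_k>0$, $k\ge 1$, with $\beta_0>0$. Define
\[
\pi_0=1,\qquad \pi_{k+1}\delta_{k+1}=\pi_k\beta_k,\qquad s_{k+1}-s_k=\frac1{\pi_k\beta_k}.
\]
Its generator is our operator $L$ for the measure $m$ with mass $\pi_k$ at $s_k$. On an interval contained in some $[s_k,s_{k+1}]$ we have $\cI_\pm=\cW_\pm$. By the proof of Corollary \ref{stable} (iii), it is therefore enough to check $(\mathrm H_T)$ on the intervals $[s_j,s_k]$, up to a universal factor in $H$. Theorem \ref{main} thus decides analyticity on $\ell^1(\pi)$ and on $\ell^\infty$ directly from the rates.

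We use this to show that the angle in Theorem \ref{green} has the right order.

\begin{theorem}\label{angle}
For every $Q\in(2,4)$ there is a birth-death chain which satisfies $(\mathrm H_\infty)$ with $H=C/(Q-2)$ and whose angle of analyticity on $\ell^1(\pi)$ is at most $\frac\pi2\log_2(Q/2)$.
\end{theorem}

\begin{proof}
Take $\delta_k=1$. Let the sequence $(1/\beta_k)$ be the concatenation, over $n\ge1$, of the blocks
\[
c_nQ^{v(i)},\quad1\le i<2^{n+1},\qquad\text{where } c_n=Q^{-2n}.
\]
Then $\beta_k\ge2$, $\pi_{k+1}\ge2\pi_k$ and $s_{k+1}-s_k=1/\pi_{k+1}$. For $j<k$ it follows that
\[
\cI_+(s_j,s_k)\le2\sum_{i=j}^{k-1}\frac1{\beta_i},\qquad\cW_+(s_j,s_k)\ge\max_{j\le i<k}\frac1{\beta_i},
\]
and that $\cI_-(s_j,s_k)\le2\pi_k(s_k-s_j)\le2\,\cW_-(s_j,s_k)$. The maximum of the $n$-th block is $Q^{-n}$. By \eqref{ruler}, $(\mathrm H_\infty)$ holds with $H=C/(Q-2)$.

Now fix $\theta$ with $\frac\pi2\log_2Q<\theta<\pi$, and choose $\rho$ with $\pi/(2\theta)<\rho<1/\log_2Q$. For $t>0$ put
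\[
\Phi(t)=\sum_{k\ge0}2^{-k}\log|1+tQ^ke^{i\theta}| .
\]
We have $\int_0^\infty\log(1+tz)\,t^{-\rho-1}dt=\pi z^\rho/(\rho\sin\pi\rho)$ for $|\arg z|<\pi$. Since $Q^\rho<2$,
\[
\int_0^\infty\Phi(t)\,t^{-\rho-1}dt=\frac{\pi\cos\rho\theta}{\rho\sin\pi\rho}\sum_{k\ge0}\Big(\frac{Q^\rho}2\Big)^k<0 .
\]
We may therefore fix $t$ with $\Phi(t)<0$.

Let $l$ be the last index of the $n$-th block, so that $\beta_l=1/c_n$, and let $\lambda=te^{i\theta}/c_n$. Define
\[
u_k=\prod_{i=k}^{l}\Big(1+\frac\lambda{\beta_i}\Big)^{-1}\quad\text{for }k\le l,\qquad u_k=0\quad\text{for }k>l .
\]
The birth part $L_0u_k=\beta_k(u_{k+1}-u_k)$ of $L$ satisfies $(\lambda-L_0)u=\beta_l\mathbf 1_{\{l\}}$, and $L-L_0$ has norm at most $2$ on $\ell^\infty$. Hence
\[
\|(\lambda-L)u\|_\infty\le\frac{|\lambda|}t+2\|u\|_\infty .
\]
Suppose that the angle of analyticity exceeds $\theta-\pi/2$. Then for large $n$ the operator with kernel $g_\lambda$ has norm at most $M/|\lambda|$ on $\ell^1(\pi)$, with $M$ independent of $n$. By symmetry the same bound holds on $\ell^\infty$. As $u$ has finite support and $|\lambda|\to\infty$, we get $\|u\|_\infty\le2M/t$ for large $n$.

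On the other hand, the $n$-th block has $2^{n-k}$ terms of valuation $k$. At its first index we thus have
\[
\log|u|=-2^n\sum_{k=0}^n2^{-k}\log|1+tQ^ke^{i\theta}| ,
\]
which tends to $+\infty$ because $\Phi(t)<0$. This is a contradiction, and we conclude by letting $\theta$ decrease to $\frac\pi2\log_2Q$.
\end{proof}

\end{document}
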